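\documentclass[letterpaper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Participation and Welfare Maximization from One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brandl, Brandt, and Hofbauer proved that, for skew-symmetric bilinear utilities, welfare maximization implies participation, and they gave two sets of conditions for the converse. We derive all three theorems from one identity. For the forward implication, their proof is already a single computation, and we do not improve on it. The simplification lies in the converse, where one short argument replaces two proofs and a lemma, and assumes less. In particular, Condorcet-consistency and cancellation are not needed to characterize maximal lotteries: homogeneity, non-imposition, and participation suffice.
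\end{abstract}

\section{Introduction}

Fix a finite set $A$ of alternatives and write $\Delta(A)$ for the set of \emph{lotteries} on $A$. We identify each $x\in A$ with the lottery that yields $x$ with certainty. A \emph{skew-symmetric bilinear (SSB) utility function} \citep{Fish82} is given by a real skew-symmetric matrix $\phi$ indexed by $A$, extended to lotteries by
\[
\phi(p,q)=\sum_{x,y\in A}p(x)\,q(y)\,\phi(x,y).
\]
Thus $\phi(p,q)=-\phi(q,p)$. A \emph{domain} $\Phi$ is any set of SSB functions.

An \emph{electorate} is a finite, non-empty set $N\subseteq\mathbb N=\{1,2,\dots\}$ of agents, and a \emph{profile} is a family $\phi_N=(\phi_i)_{i\in N}\in\Phi^N$. For $S\subseteq N$, we write $\phi_S$ for the restriction of the profile to $S$ and $\phi^S=\sum_{i\in S}\phi_i$ for the total utility of $S$. A \emph{mechanism} $f$ assigns a lottery to each profile. It need not be anonymous.

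A lottery $p$ is \emph{welfare-maximizing} for $\phi_N$ when
\[
\phi^N(p,q)\ge 0\quad\text{for every }q\in\Delta(A),\tag{welfare maximization}
\]
and $f$ is welfare-maximizing when it selects such a lottery at each profile. We say that $f$ satisfies \emph{participation} when no group loses in total by joining the others, that is, for each profile $\phi_N$ and each electorate $T\subseteq N$,
\[
\phi^{N\setminus T}\bigl(f(\phi_N),f(\phi_T)\bigr)\ge 0.\tag{participation}
\]

\citet{BBH15}, henceforth BBH, showed that the first property implies the second (their Theorem~1) and proved two converses (their Theorems~2 and~3).\footnote{All numbering and comparisons refer to their preprint of August 2015. We have not compared our argument with the full text of later versions.} We prove all three at full strength, without using any outside result. For their Theorem~1 taken alone, we fall short of a simpler proof: the one below is theirs in compressed form. What becomes simpler is the two-way result. Its converse half reuses a construction of BBH. The additional observation is that participation itself determines the outcome at the constructed profile, a step for which BBH invoke further axioms.

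\section{Welfare Maximization and Participation}\label{sec:main}

Let $\phi_N$ be a profile, $T\subseteq N$, and $p,q\in\Delta(A)$. Since $\phi^{N\setminus T}=\phi^N-\phi^T$ and $\phi^T$ is skew-symmetric,
\begin{equation}\label{eq:id}
\phi^{N\setminus T}(p,q)=\phi^N(p,q)+\phi^T(q,p).
\end{equation}
This identity is taken from BBH's proof of the following theorem.

\begin{theorem}[BBH]\label{thm:forward}
On any domain, welfare maximization implies participation.
\end{theorem}

\begin{proof}
If $f$ is welfare-maximizing, $p=f(\phi_N)$, and $q=f(\phi_T)$, then both terms on the right of \eqref{eq:id} are non-negative.
\end{proof}

For the converse, we know that the sum in \eqref{eq:id} is non-negative and want the same for its last term. The plan is to multiply that term by an arbitrary positive integer while the other stays fixed.

We use the following conditions of BBH. An SSB function $\chi$ \emph{favors} $x\in A$ if $\chi(x,y)>0$ for all $y\in A\setminus\{x\}$. In that case,
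\begin{equation}\label{eq:favor}
\chi(x,p)=\sum_{y\neq x}p(y)\,\chi(x,y)>0\quad\text{for every lottery }p\neq x.
\end{equation}
The domain $\Phi$ is \emph{symmetric} if $\Phi=-\Phi$, and \emph{non-imposing} if each alternative is favored by some member of $\Phi$.

Given a profile $\phi_T$ and $k\in\mathbb N$, the $k$-fold copy $\phi_{kT}$ has the agents $i+l\max(T)$ for $i\in T$ and $1\le l\le k$, where agent $i+l\max(T)$ reports $\phi_i$. Its electorate $kT$ never contains agent~$1$. A mechanism $f$
\begin{itemize}
\item is \emph{homogeneous} if $f(\phi_{kT})=f(\phi_T)$ for all $\phi_T$ and $k$;
\item is \emph{non-imposing} if each electorate can obtain each $x\in A$ by reporting a suitable profile;
\item satisfies \emph{cancellation} if its outcome is unchanged whenever two agents join whose SSB functions sum to zero.
\end{itemize}

\begin{theorem}\label{thm:converse}
Let $f$ be a homogeneous, non-imposing mechanism that satisfies participation on a symmetric domain $\Phi$. If $f$ satisfies cancellation or $\Phi$ is non-imposing, then $f$ is welfare-maximizing.
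\end{theorem}

\begin{proof}
Fix a profile $\phi_T$ with outcome $q$, and fix $x\in A$. By linearity, it suffices to show that $\phi^T(q,x)\ge0$. Choose $\psi\in\Phi$ such that $f$ returns $x$ when agent~$1$ is alone and reports~$\psi$. For $k\in\mathbb N$, extend $\phi_{kT}$ to a profile $\theta_N$ by adding agent~$1$ with $\psi$ and, for each member of $kT$, a new agent with the negated function.

If $f$ satisfies cancellation, then $f(\theta_N)=x$, and we put $\chi=0$. Otherwise, include in $\theta_N$ one more agent, whose function $\chi\in\Phi$ favors $x$ and does not depend on $k$. The group $N\setminus\{1\}$ then has total utility $\chi$, so participation gives $\chi(f(\theta_N),x)\ge0$. By \eqref{eq:favor}, again $f(\theta_N)=x$.

In both cases $\theta^N=\psi+\chi$, and $f(\theta_{kT})=q$ by homogeneity. Participation and \eqref{eq:id} yield
\[
0\le\theta^{N\setminus kT}(x,q)=(\psi+\chi)(x,q)+k\,\phi^T(q,x).
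\]
Since $k$ is arbitrary, $\phi^T(q,x)\ge 0$.
\end{proof}

The cancellation case is exactly Theorem~3 of BBH. Their Theorem~2 concerns a symmetric, non-imposing domain and a homogeneous mechanism that satisfies participation and is \emph{weakly welfare-maximizing}: it returns $x\in A$ whenever $x$ is the only welfare-maximizing lottery. By \eqref{eq:favor}, such a mechanism returns $x$ when all agents favor $x$. It is therefore non-imposing, and Theorem~\ref{thm:converse} applies.

The idea of replicating an electorate and offsetting it by its negative is due to BBH. Replication and cancellation arguments in voting go back at least to \citet{Smit73} and \citet{Youn74}. The step not found in BBH is the application of participation to $N\setminus\{1\}$.

One of the two assumptions in the last sentence of Theorem~\ref{thm:converse} has to be kept. Let $A=\{a,b,c\}$, let $\rho(a,b)=\rho(b,c)=\rho(c,a)=1$, and take $\Phi=\{\pm\rho,\pm2\rho\}$. Let $f$ return $a$, $b$, or $c$ when all agents report $\rho$, $2\rho$, or $-\rho$, respectively, and the uniform lottery $u$ at all other profiles. This mechanism is homogeneous and non-imposing. It satisfies participation because $\rho(u,\cdot)=0$ and abstention never changes an outcome other than $u$. It is not welfare-maximizing, since $\rho(a,c)<0$.

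\section{Ordinal Mechanisms}

A weak order on $A$ is encoded by the SSB function whose entry at $(x,y)$ is $1$, $0$, or $-1$ according to whether $x$ is ranked above, tied with, or below $y$. An \emph{ordinal mechanism} is a mechanism on the domain of these functions. Here $\phi^N$ is the matrix of majority margins, and the welfare-maximizing lotteries are the \emph{maximal lotteries} of \citet{Fish84}.

\begin{corollary}\label{cor:ml}
A homogeneous ordinal mechanism always returns maximal lotteries if and only if it is non-imposing and satisfies participation.
\end{corollary}

\begin{proof}
The domain is symmetric and non-imposing, because orders can be reversed and any alternative can be ranked uniquely first. So Theorem~\ref{thm:converse} gives sufficiency. For necessity, participation follows from Theorem~\ref{thm:forward}, and \eqref{eq:favor} shows that $x$ is the only maximal lottery when all agents rank $x$ uniquely first.
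\end{proof}

The same proof works when only strict rankings are allowed. BBH obtain two characterizations of maximal lotteries. One assumes cancellation in addition to the conditions above. The other replaces non-imposition by the stronger requirement of \emph{Condorcet-consistency}, which demands $f(\phi_N)=x$ whenever $\phi^N$ favors $x$. Corollary~\ref{cor:ml} contains both. In particular, it does not need their Lemma~1, which relies on the minimax theorem and serves to pass from Condorcet-consistency to weak welfare maximization.

Thus, for homogeneous and non-imposing ordinal mechanisms, participation in the present group sense \emph{implies} Condorcet-consistency. By contrast, with at least four alternatives and enough agents, Condorcet-consistency is incompatible with participation for deterministic rules \citep{Moul88}. The incompatibility persists for randomized rules if each agent must weakly gain from participating in the sense of stochastic dominance \citep{BGP16}. A different characterization of maximal lotteries, by population-consistency and composition-consistency, is due to \citet{BBS16} and was recently strengthened by \citet{BB26}.

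We close by noting that the replication step cannot be removed, because Corollary~\ref{cor:ml} fails without homogeneity. On $A=\{a,b,c\}$, let $\eta(a,b)=-\eta(b,a)=1/2$ and let all other entries of $\eta$ be zero. By the minimax theorem, every SSB function $\xi$ admits a lottery $p$ with $\xi(p,\cdot)\ge0$. Let $f$ choose such a lottery for $\xi=\phi^N+\eta$. Adding $\eta$ to both $\phi^N$ and $\phi^T$ does not change the right-hand side of \eqref{eq:id}, so $f$ satisfies participation. Since majority margins are integers, \eqref{eq:favor} shows that $f$ is Condorcet-consistent and hence non-imposing. Now consider three agents with the rankings $abc$, $bca$, and $cab$. Their total utility is $\rho$, whose only maximal lottery is $u$. But $(\rho+\eta)(u,a)=-1/6$, so $f$ does not return $u$.

\end{document}
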